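\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}

\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\id}{\mathord{\operatorname{id}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gq}{\mathbb{G}}
\newcommand{\Pol}{{\rm Pol}}
\newcommand{\Irr}{{\rm Irr}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{center}
{\LARGE\bf Short Proofs for Compact Bicrossed Products}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Fima, Mukherjee and Patri which constructs and describes the compact quantum group $\Gq$ of a matched pair of a discrete group and a compact group. The comultiplication comes from two one-line identities, one for each matched pair relation, and the rest is read off from a single formula. We also simplify the proofs of their principal applications. The characterizations of the relative co-property $(T)$ and of the relative co-Haagerup property both follow from one statement on extensions of states, and a dimension count gives infinitely many non-trivial examples with property $(T)$.
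\end{abstract}

\section{Introduction}

Kac \cite{Ka68} discovered that a factorization of a finite group into two subgroups gives rise to a finite quantum group, now called a bicrossed product. The construction was extended to Hopf algebras by Majid \cite{Ma90}, and to operator algebras by Baaj and Skandalis \cite{BS93}, Vaes and Vainerman \cite{VV03}, and Baaj, Skandalis and Vaes \cite{BSV03}. In the operator algebraic theory one builds a multiplicative unitary and invariant weights, and then identifies the reduced and universal C*-algebras by further arguments. For a discrete group $\Gamma$ and a compact group $G$, the outcome is a compact quantum group $\Gq$ in the sense of Woronowicz \cite{Wo98}. Fima, Mukherjee and Patri \cite{FMP17} found a direct treatment of this case, on which later work such as \cite{FW18,BCV25} relies; see also \cite[Chapter I]{Wa20}.

As in \cite{FMP17}, discrete groups are taken to be countable, compact groups metrizable, and the C*-algebras of compact quantum groups separable. Statement numbers refer to the arXiv version of that paper.

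The central result of \cite{FMP17} is its Theorem 3.4. It constructs $\Gq$ and describes its Haar state, representations, operator algebras and counit. We prove it in full as Theorem \ref{ThmBicrossed}. The original proof expands the comultiplication of the canonical unitaries over magic unitaries, and verifies the crossed product relations by three computations with sums over orbits and auxiliary partitions of $G$. We work instead with functions on $G$ taking values in the full crossed product. Unitarity is then evident, and each of the two remaining relations takes one line. The factorized formula that we use is not new: a von Neumann algebraic form of it is derived from the multiplicative unitary in \cite[Section 3]{BSV03}. Our point is that it can serve as the definition, and that the whole theorem follows quickly from it. Linear independence of coefficients replaces the computation with characters, and conjugates are found entry by entry. The required regularity of the matched pair is proved as well (Lemma \ref{LemMatched}), without the theory of lattices and of invariant measures on homogeneous spaces used in \cite{FMP17}.

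Next, Theorems 4.2 and 5.3 of \cite{FMP17} characterize the relative co-property $(T)$ and the relative co-Haagerup property of $(G,\Gq)$ by asymptotically invariant measures on $G$. Their proofs follow Cornulier and Tessera \cite{CT11}, to whom we also refer for the related work of Burger, Shalom and Ioana. Each measure is first replaced by a quasi-invariant average. One must then check that every hypothesis survives the averaging, and for the decay of Fourier transforms this needs a separate argument with completely bounded maps \cite[Lemma 5.2]{FMP17}. We keep the Koopman representation and the square root inequality of \cite{CT11}, but we extend the given measures \emph{unchanged} to states on the crossed product (Proposition \ref{PropExt}). Nothing has to be rechecked, and that lemma is no longer needed. The analogue for exactly invariant states is well known, see \cite[Theorem 3.2]{HW15}. The same argument covers crossed products of compact quantum groups (Theorem \ref{ThmCrossed}), where, as in \cite{FMP17}, Haagerup's standard form takes the place of Radon--Nikodym derivatives.

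Finally, we recover the existence of infinitely many non-trivial bicrossed products whose duals have property $(T)$ (Theorem \ref{ThmExamples}). The examples are among those of \cite{FMP17}. We write them down without crossed homomorphisms, and we distinguish them without computing intrinsic groups or spectra. Examples of a different nature, with $G$ infinite, are due to Vaes and Valvekens \cite{VV19}.

Section 2 fixes the notation and lists the general facts we use. Section 3 contains the proof of the main theorem. Sections 4 and 5 treat the relative properties, for bicrossed products and crossed products respectively, and Section 6 gives the examples.

\section{Preliminaries}

\textbf{Notations.} Tensor products of C*-algebras are minimal. If $\alpha$ is an action of $\Gamma$ on a unital C*-algebra $B$, we regard $B$ as a subalgebra of the full and reduced crossed products. The canonical unitaries satisfy $u_\gamma bu_\gamma^*=\alpha_\gamma(b)$. For a state $\omega$ on $B$ we put $\alpha_\gamma(\omega)=\omega\circ\alpha_\gamma^{-1}$. If $B=C(G)$ and $\alpha$ comes from an action on the space $G$, then $\alpha_\gamma(\omega)$ is the push-forward measure and
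$$Fu_\gamma=u_\gamma(F\circ\alpha_\gamma)\quad\text{for all }F\in C(G).$$

\subsection{Compact quantum groups}

Let $D$ be a unital C*-algebra and $\Delta:D\to D\ot D$ a unital $*$-homomorphism. A \emph{unitary representation} of $(D,\Delta)$ is a finite unitary matrix $w$ over $D$ with $\Delta(w_{ij})=\sum_kw_{ik}\ot w_{kj}$. If $w$ and $w'$ are unitary representations, so is $w\ot w'=(w_{ij}w'_{kl})$. The pair $\Gq=(D,\Delta)$ is a \emph{compact quantum group} if $\Delta$ is coassociative and both $\Delta(D)(1\ot D)$ and $(D\ot1)\Delta(D)$ have dense span in $D\ot D$.

We use the following basic facts \cite{Wo98}, \cite[Chapter 1]{NT13}. There is a unique state $h_\Gq$, the Haar state, with $(h_\Gq\ot\id)\Delta=h_\Gq(\cdot)1=(\id\ot h_\Gq)\Delta$, and $\Gq$ is called Kac if it is a trace. Every unitary representation is a direct sum of irreducible ones; we choose representatives $u^x$, $x\in\Irr(\Gq)$. Their coefficients span a dense $*$-algebra $\Pol(\Gq)$ on which $h_\Gq$ is faithful, and coefficients of inequivalent irreducibles are orthogonal for $h_\Gq$. The enveloping C*-algebra of $\Pol(\Gq)$ is denoted by $C_m(\Gq)$. It has a character $\varepsilon_\Gq$, the counit, with $\varepsilon_\Gq(w_{ij})=\delta_{ij}$ for every unitary representation $w$. The GNS representation of $h_\Gq$ generates the C*-algebra $C(\Gq)$ and the von Neumann algebra ${\rm L}^\infty(\Gq)$. For a compact group $G$, with $\Delta_G(F)(g,k)=F(gk)$, one has $C_m(G)=C(G)$.

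The following criterion is standard.

\begin{lemma}\label{LemCQG}
Suppose that the coefficients of a family $\mathcal{R}$ of unitary representations of $(D,\Delta)$ span a dense subspace $\mathcal{D}$ of $D$. Then $\Gq=(D,\Delta)$ is a compact quantum group, each irreducible representation is contained in a member of $\mathcal{R}$, and $\Pol(\Gq)=\mathcal{D}$.
\end{lemma}

\begin{proof}
Coassociativity is clear on coefficients. The density conditions follow from
$$\sum_j\Delta(w_{ij})(1\ot w_{lj}^*)=w_{il}\ot1\quad\text{and}\quad\sum_i(w_{il}^*\ot1)\Delta(w_{ij})=1\ot w_{lj}.$$
If an irreducible were contained in no member of $\mathcal{R}$, its coefficients would be orthogonal to $\mathcal{D}$, hence to themselves, which is impossible. This also gives $\Pol(\Gq)=\mathcal{D}$.
\end{proof}

\subsection{Approximation properties}

Let $G$ and $\Gq$ be compact quantum groups with a unital inclusion $C_m(G)\subset C_m(\Gq)$ respecting the comultiplications. For a representation $\pi$ of $C_m(\Gq)$ on a Hilbert space, $\varepsilon_\Gq\prec\pi$ means that there is a sequence of \emph{almost invariant} unit vectors $\xi_n$, that is, $\Vert\pi(a)\xi_n-\varepsilon_\Gq(a)\xi_n\Vert\to0$ for all $a\in C_m(\Gq)$. Expanding the square of the norm shows that this holds exactly when the vector states of the $\xi_n$ converge weak* to $\varepsilon_\Gq$. Put
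$$K_\pi=\{\xi\,:\,\pi(b)\xi=\varepsilon_G(b)\xi\text{ for all }b\in C_m(G)\}.$$
The Fourier transform of a state $\omega$ on $C_m(G)$ is $\widehat{\omega}=((\id\ot\omega)(u^x))_{x\in\Irr(G)}$. We write $\widehat{\omega}\in c_0(\widehat{G})$ if the norms of these matrices vanish at infinity. For a compact group, $c_0(\widehat{G})=C^*_r(G)$.

\begin{definition}[\cite{FMP17}]
The pair $(G,\Gq)$ has the \emph{relative co-property $(T)$} if $\varepsilon_\Gq\prec\pi$ implies $K_\pi\neq\{0\}$. It has the \emph{relative co-Haagerup property} if $\varepsilon_\Gq$ is the weak* limit of a sequence of states whose restrictions to $C_m(G)$ have Fourier transforms in $c_0(\widehat{G})$.
\end{definition}

The dual $\widehat{\Gq}$ has \emph{property $(T)$} when $(\Gq,\Gq)$ has the relative co-property $(T)$, see \cite[Proposition 2.3]{Ky11}.

\section{Bicrossed products}

\subsection{Matched pairs}

Let $(\Gamma,G)$ be a matched pair in the sense of \cite{BSV03}, with $\Gamma$ discrete and $G$ compact. Thus $\Gamma$ and $G$ are closed subgroups of a locally compact group $H$, their intersection is $\{e\}$, and $H\setminus\Gamma G$ is a null set. Let $\mu$ be the Haar probability measure of $G$. The next lemma contains what we need of \cite[Proposition 3.2]{FMP17}.

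\begin{lemma}\label{LemMatched}
We have $H=\Gamma G=G\Gamma$. The factorization $\gamma g=\alpha_\gamma(g)(\gamma\cdot g)$ defines a continuous left action $\alpha$ of $\Gamma$ on the space $G$ and a continuous right action $\beta_g(\gamma)=\gamma\cdot g$ of $G$ on the set $\Gamma$. Both actions fix $e$, and
\begin{equation}\label{EqMatched}
(rs)\cdot g=(r\cdot\alpha_s(g))(s\cdot g),\qquad\alpha_r(gk)=\alpha_r(g)\alpha_{r\cdot g}(k)\qquad(r,s\in\Gamma,\ g,k\in G).
\end{equation}
The orbits $\gamma\cdot G$ are finite, the sets $A_{r,s}=\{g\in G:r\cdot g=s\}$ are clopen, and
\begin{equation}\label{EqInverse}
\alpha_r(A_{r,s})=A_{r^{-1},s^{-1}}.
\end{equation}
Moreover, $\mu$ is $\alpha$-invariant.
\end{lemma}

\begin{proof}
A compact set $C\subset H$ meets $\gamma G$ only for $\gamma$ in the finite set $\Gamma\cap CG$. So any union of cosets $\gamma G$, $\gamma\in\Gamma$, is closed. The null set $H\setminus\Gamma G$ is therefore open, hence empty, and $G$ is open. Taking inverses gives $H=G\Gamma$. Since $\gamma\cdot g$ is determined by the open coset $G\gamma g$, it is locally constant in $g$. Thus the orbits are finite, the $A_{r,s}$ are clopen, and $\alpha_\gamma(g)=\gamma g(\gamma\cdot g)^{-1}$ is continuous. The action axioms, the statement about $e$ and (\ref{EqMatched}) follow from associativity and uniqueness of the factorization. Equation (\ref{EqInverse}) says that $rg=g's$ if and only if $r^{-1}g'=gs^{-1}$.

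Fix $r\in\Gamma$. The non-empty sets $A_{r,s}$ are the cosets $G_rg$ of the stabilizer $G_r=A_{r,r}$. The probability measure $X\mapsto\mu(\alpha_r(X))$ is left $G_r$-invariant by (\ref{EqMatched}), and it gives all these cosets the same mass by (\ref{EqInverse}). By uniqueness of the Haar measure of $G_r$, the only such probability measure is $\mu$.
\end{proof}

\subsection{The bicrossed product construction}

Let $A_m$ and $A$ be the full and reduced crossed products of $C(G)$ by $\alpha$, and let $\lambda:A_m\to A$ be the quotient map. As $\mu$ is invariant and has full support, $\tau(u_\gamma F)=\delta_{\gamma,e}\mu(F)$ defines a faithful trace on $A$. Put
$$v_{rs}=1_{A_{r,s}},\qquad V_{rs}=u_rv_{rs},\qquad\mathcal{A}={\rm Span}\{u_\gamma F:\gamma\in\Gamma,\ F\in\Pol(G)\}.$$
For an orbit $O\in\Gamma/G$, the matrix $(v_{rs})_{r,s\in O}$ is a permutation representation of $G$. In particular $v_{rs}\in\Pol(G)$ and $\sum_sV_{rs}=u_r$. For $x\in\Irr(G)$, let $v^x$ be $u^x$ viewed as a matrix over $A_m$.

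\begin{theorem}[{\cite[Theorem 3.4]{FMP17}}]\label{ThmBicrossed}
The map $\Delta_G$ has a unique extension to a unital $*$-homomorphism $\Delta_m:A_m\to A_m\ot A_m$ with
$$\Delta_m(u_\gamma)=\sum_{r\in\gamma\cdot G}u_\gamma v_{\gamma r}\ot u_r\quad\text{for all }\gamma\in\Gamma.$$
The pair $\Gq=(A_m,\Delta_m)$ is a compact quantum group with the following properties.
\begin{enumerate}
\item Its Haar state is $h=\tau\circ\lambda$. In particular it is Kac.
\item The matrices $V^O=(V_{rs})_{r,s\in O}$, $O\in\Gamma/G$, are mutually inequivalent irreducible unitary representations, and $\overline{V^{\gamma\cdot G}}\simeq V^{\gamma^{-1}\cdot G}$. Every irreducible unitary representation is contained in some $V^O\ot v^x$ with $O\in\Gamma/G$ and $x\in\Irr(G)$.
\item $\Pol(\Gq)=\mathcal{A}$, $C_m(\Gq)=A_m$ and $C(\Gq)=A$, with canonical surjection $\lambda$, and ${\rm L}^\infty(\Gq)=\Gamma\ltimes{\rm L}^\infty(G)$.
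\item The counit is determined by $\varepsilon_\Gq(u_\gamma)=1$ for $\gamma\in\Gamma$ and $\varepsilon_\Gq(F)=F(e)$ for $F\in C(G)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We write $[f(g)]$ for a continuous function $g\mapsto f(g)$ from $G$ to $A_m$, viewed as an element of $C(G)\ot A_m\subset A_m\ot A_m$. The crossed product relation in the first leg reads
$$[f(g)](u_\gamma\ot1)=(u_\gamma\ot1)[f(\alpha_\gamma(g))].$$
For $F\in C(G)$ put $F_g(k)=F(gk)$, so that $\Delta_G(F)=[F_g]$. The proposed value of $\Delta_m(u_\gamma)$ is $U_\gamma=(u_\gamma\ot1)[u_{\gamma\cdot g}]$, a product of two unitaries. The second relation in (\ref{EqMatched}) says that $F_{\alpha_\gamma(g)}\circ\alpha_{\gamma\cdot g}=(F\circ\alpha_\gamma)_g$. So the two relations give, respectively,
\begin{align*}
U_rU_s&=(u_{rs}\ot1)[u_{r\cdot\alpha_s(g)}u_{s\cdot g}]=U_{rs},\\
\Delta_G(F)U_\gamma&=(u_\gamma\ot1)[F_{\alpha_\gamma(g)}u_{\gamma\cdot g}]=(u_\gamma\ot1)[u_{\gamma\cdot g}(F\circ\alpha_\gamma)_g]=U_\gamma\Delta_G(F\circ\alpha_\gamma).
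\end{align*}
By the universal property of $A_m$, the map $\Delta_m$ exists and is unique. It is given by
\begin{equation}\label{EqDelta}
\Delta_m(u_\gamma F)=(u_\gamma\ot1)[u_{\gamma\cdot g}F_g].
\end{equation}

The matrix $V^O$ is unitary, being the product of ${\rm diag}(u_r)$ and $(v_{rs})$. Since $(v_{rs})_g=v_{r\cdot g,s}$, Equation (\ref{EqDelta}) gives
$$\Delta_m(V_{rs})=(u_r\ot1)[V_{r\cdot g,s}]=\sum_{t\in O}V_{rt}\ot V_{ts}\qquad(r,s\in O).$$
Hence $V^O$, $v^x$ and $V^O\ot v^x$ are unitary representations. The coefficients $u_rv_{rs}u^x_{ij}$ of the latter span the dense subspace $\mathcal{A}$, as one sees by summing over $s$. Lemma \ref{LemCQG} now shows that $\Gq$ is a compact quantum group, that $\Pol(\Gq)=\mathcal{A}$, and that the last assertion of (2) holds.

$(1)$. We have $\mu(F_g)=\mu(F)$, and $\gamma\cdot g=e$ exactly when $\gamma=e$. So (\ref{EqDelta}) gives $(\id\ot h)\Delta_m=h(\cdot)1$. Applying $h_\Gq$, we get $h=(h_\Gq\ot h)\Delta_m=h_\Gq$.

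$(2)$. The non-zero $V_{rs}$ are linearly independent, because the sum of the spaces $u_rC(G)$ is direct and the sets $A_{r,s}$ are disjoint for fixed $r$. An intertwiner $T$ from $V^O$ to $V^{O'}$ satisfies
$$\sum_{t\in O}T_{rt}V_{ts}=\sum_{t\in O'}V_{rt}T_{ts}\qquad(r\in O',\ s\in O).$$
Comparing coefficients gives $T_{rt}=0$ for $t\neq r$, and $T_{rr}=T_{ss}$ if $O=O'$. Thus $T=0$ when $O\neq O'$, and $T$ is scalar when $O=O'$. For the conjugates, (\ref{EqInverse}) gives $(\gamma\cdot G)^{-1}=\gamma^{-1}\cdot G$ and $V_{rs}^*=u_{r^{-1}}(v_{rs}\circ\alpha_{r^{-1}})=V_{r^{-1},s^{-1}}$.

$(3)$. The restriction to $\Pol(G)$ of a $*$-representation of $\mathcal{A}$ extends to $C_m(G)=C(G)$. For $F\in\Pol(G)$ we have $F\circ\alpha_\gamma=u_\gamma^*Fu_\gamma\in\mathcal{A}\cap C(G)=\Pol(G)$. So the covariance relation holds on $\Pol(G)$, and by density on $C(G)$. Every $*$-representation of $\mathcal{A}$ therefore extends to $A_m$, that is, $C_m(\Gq)=A_m$. By (1), the GNS representation of $h_\Gq$ is the regular representation $\lambda$ on $\ell^2(\Gamma)\ot{\rm L}^2(G)$, with cyclic vector $\delta_e\ot1$. This gives the other assertions.

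$(4)$. We have $\varepsilon_\Gq(u_r)=\sum_s\varepsilon_\Gq(V_{rs})=1$ and $\varepsilon_\Gq(u^x_{ij})=\delta_{ij}=u^x_{ij}(e)$, and $\Pol(G)$ is dense in $C(G)$.
\end{proof}

\section{Relative property $(T)$ and relative Haagerup property}

We keep the notation of Section 3 and identify Borel probability measures on $G$ with states on $C(G)$. Both characterizations rest on the following proposition.

\begin{proposition}\label{PropExt}
For a sequence $(\mu_n)$ of Borel probability measures on $G$, the following are equivalent.
\begin{enumerate}[(i)]
\item The $\mu_n$ extend to states $\omega_n$ on $A_m$ such that $\omega_n\to\varepsilon_\Gq$ weak*.
\item $\mu_n\to\delta_e$ weak* and $\Vert\alpha_\gamma(\mu_n)-\mu_n\Vert\to0$ for all $\gamma\in\Gamma$.
\end{enumerate}
If these conditions hold and $\mu_n(\{e\})=0$ for all $n$, then the $\omega_n$ can be chosen to be vector states of a representation $\pi$ with $K_\pi=\{0\}$.
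\end{proposition}

\begin{proof}
For a state $\omega$ on $A_m$, a unitary $u$ and $a\in A_m$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{EqCS}
\max\big(\vert\omega(ua)-\omega(a)\vert,\,\vert\omega(au)-\omega(a)\vert\big)\leq(2-2\,{\rm Re}\,\omega(u))^{1/2}\Vert a\Vert.
\end{equation}

$(i)\Rightarrow(ii)$. The weak* convergence is clear. Since $\alpha_\gamma(\mu_n)(F)=\omega_n(u_\gamma^*Fu_\gamma)$, two applications of (\ref{EqCS}) give $\Vert\alpha_\gamma(\mu_n)-\mu_n\Vert\leq2(2-2\,{\rm Re}\,\omega_n(u_\gamma))^{1/2}\to0$.

$(ii)\Rightarrow(i)$. Let $\nu$ be a convex combination, with strictly positive weights, of the countably many measures $\alpha_\gamma(\mu_n)$. Its family of null sets is $\alpha$-invariant. So $A_m$ has the Koopman representation on ${\rm L}^2(G,\nu)$, given by
$$\pi(F)\xi=F\xi,\qquad\pi(u_\gamma)\xi=\Big(\frac{d\alpha_\gamma(\nu)}{d\nu}\Big)^{1/2}\,\xi\circ\alpha_\gamma^{-1}.$$
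For a probability measure $m\ll\nu$ put $\xi_m=(dm/d\nu)^{1/2}$. The chain rule and the inequality $(\sqrt{s}-\sqrt{t})^2\leq\vert s-t\vert$ for $s,t\geq0$ give
\begin{equation}\label{EqRoots}
\langle\pi(F)\xi_m,\xi_m\rangle=m(F),\qquad\pi(u_\gamma)\xi_m=\xi_{\alpha_\gamma(m)},\qquad\Vert\xi_m-\xi_{m'}\Vert^2\leq\Vert m-m'\Vert.
\end{equation}
Thus the vector state $\omega_n$ of $\xi_{\mu_n}$ extends $\mu_n$, and $2-2\,{\rm Re}\,\omega_n(u_\gamma)\leq\Vert\alpha_\gamma(\mu_n)-\mu_n\Vert\to0$. By (\ref{EqCS}), $\lim\omega_n(u_\gamma F)=\lim\mu_n(F)=\varepsilon_\Gq(u_\gamma F)$, and (i) follows by density.

If $\mu_n(\{e\})=0$ for all $n$, then $\nu(\{e\})=0$ because $\alpha$ fixes $e$. A continuous function vanishing exactly at $e$ then acts injectively on ${\rm L}^2(G,\nu)$, so $K_\pi=\{0\}$.
\end{proof}

\begin{theorem}[{\cite[Theorems 4.2 and 5.3]{FMP17}}]\label{ThmRel}
Consider the sequences $(\mu_n)$ of Borel probability measures on $G$ such that $\mu_n\to\delta_e$ weak* and $\Vert\alpha_\gamma(\mu_n)-\mu_n\Vert\to0$ for all $\gamma\in\Gamma$.
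\begin{enumerate}
\item The pair $(G,\Gq)$ fails to have the relative co-property $(T)$ if and only if one of these sequences satisfies $\mu_n(\{e\})=0$ for all $n$.
\item The pair $(G,\Gq)$ has the relative co-Haagerup property if and only if one of these sequences satisfies $\widehat{\mu}_n\in C^*_r(G)$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)$. Given such a sequence, Proposition \ref{PropExt} provides $\pi$ with $\varepsilon_\Gq\prec\pi$ and $K_\pi=\{0\}$. Conversely, take such a $\pi$, with almost invariant vectors $\xi_n$, and let $\mu_n$ be the restriction to $C(G)$ of the vector state of $\xi_n$. Then $(\mu_n)$ satisfies (i), hence (ii). The spectral projection of $\pi\vert_{C(G)}$ at $\{e\}$ has range $K_\pi=\{0\}$, so $\mu_n(\{e\})=0$.

$(2)$. By definition, the property asks for a sequence satisfying (i) with all $\widehat{\mu}_n\in C^*_r(G)$, and (i) is equivalent to (ii).
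\end{proof}

The usual argument for group extensions now describes property $(T)$ itself in terms of $\Gamma$ and $\alpha$; compare \cite[Theorem 4.3]{FMP17} and \cite[Section 4.1]{BCV25}.

\begin{corollary}\label{CorT}
The dual $\widehat{\Gq}$ has property $(T)$ if and only if $\Gamma$ has property $(T)$ and $(G,\Gq)$ has the relative co-property $(T)$. The second condition is automatic when $G$ is finite.
\end{corollary}

\begin{proof}
Property $(T)$ for $\widehat{\Gq}$ clearly implies the relative property. It also passes to $\Gamma$, since a unitary representation of $\Gamma$ extends to $A_m$ by $F\mapsto F(e)1$, with the same invariant and almost invariant vectors.

Conversely, let $\xi_n$ be almost invariant vectors for $\pi$. As $\alpha$ fixes $e$, the projection $P$ onto $K_\pi$ commutes with $\pi(A_m)$. By the relative property, the subrepresentation on $K_\pi^\perp$ has no almost invariant vectors, so $\Vert(1-P)\xi_n\Vert\to0$. Hence $\Gamma$ has almost invariant vectors in $K_\pi$, and therefore a non-zero invariant vector $\xi\in K_\pi$. It satisfies $\pi(a)\xi=\varepsilon_\Gq(a)\xi$ for all $a\in A_m$.

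If $G$ is finite, then $\mu_n\to\delta_e$ forces $\mu_n(\{e\})\to1$, and Theorem \ref{ThmRel} applies.
\end{proof}

\section{Crossed product quantum group}

In this section $G$ is a compact quantum group, and $\Gamma$ acts on $C_m(G)$ by automorphisms $\alpha_\gamma$ which intertwine the comultiplication, and hence preserve $\varepsilon_G$. Let $\Gq$ be the crossed product quantum group of Wang \cite{Wa95}. All that we use about it is that $C_m(\Gq)$ is the full crossed product and that $\varepsilon_\Gq(u_\gamma b)=\varepsilon_G(b)$. Let $p_0\in C_m(G)^{**}$ be the support projection of the character $\varepsilon_G$.

\begin{theorem}[{\cite[Sections 6.3 and 6.4]{FMP17}}]\label{ThmCrossed}
Consider the sequences $(\mu_n)$ of states on $C_m(G)$ such that $\mu_n\to\varepsilon_G$ weak* and $\Vert\alpha_\gamma(\mu_n)-\mu_n\Vert\to0$ for all $\gamma\in\Gamma$.
\begin{enumerate}
\item The pair $(G,\Gq)$ fails to have the relative co-property $(T)$ if and only if one of these sequences satisfies $\mu_n(p_0)=0$ for all $n$.
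\item The pair $(G,\Gq)$ has the relative co-Haagerup property if and only if one of these sequences satisfies $\widehat{\mu}_n\in c_0(\widehat{G})$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
We recall the standard form of a von Neumann algebra $M$ \cite{Ha75}. It is a faithful normal representation in which each normal state $m$ is the vector state of a distinguished vector $\xi_m$, with $\Vert\xi_m-\xi_{m'}\Vert^2\leq\Vert m-m'\Vert$. It carries a unitary representation $\theta\mapsto W_\theta$ of ${\rm Aut}(M)$ with $W_\theta aW_\theta^*=\theta(a)$ and $W_\theta\xi_m=\xi_{m\circ\theta^{-1}}$.

For $M=C_m(G)^{**}$, this gives a representation of $C_m(\Gq)$ satisfying (\ref{EqRoots}) for all states $m,m'$ on $C_m(G)$. The proof of $(i)\Leftrightarrow(ii)$ in Proposition \ref{PropExt} used only (\ref{EqCS}) and (\ref{EqRoots}). So this equivalence holds for states on $C_m(G)$, with $\varepsilon_G$ in place of $\delta_e$, and (2) follows.

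In any representation $\pi$ of $C_m(\Gq)$, the normal extension of $\pi\vert_{C_m(G)}$ maps $p_0$ to the projection onto $K_\pi$. Together with $(i)\Rightarrow(ii)$, this gives the ``only if'' part of (1). For the converse, take the representation on the standard form. If $\mu_n(p_0)=0$ for all $n$, then the almost invariant vectors $\xi_{\mu_n}$ lie in $K_\pi^\perp$. This subspace is invariant under $C_m(\Gq)$ because $\alpha$ preserves $\varepsilon_G$. So the subrepresentation $\pi'$ generated by these vectors satisfies $\varepsilon_\Gq\prec\pi'$ and $K_{\pi'}=\{0\}$.
\end{proof}

\section{Examples}

A bicrossed product is called \emph{non-trivial} if neither $\alpha$ nor $\beta$ is trivial. The quantum groups below are those denoted by $\Gq_{3,p}$ in \cite{FMP17}, in other coordinates.

\begin{theorem}[{\cite[Section 7.1.2]{FMP17}}]\label{ThmExamples}
Up to isomorphism, there are infinitely many non-trivial compact bicrossed products whose duals have property $(T)$. They can be chosen infinite dimensional, non-commutative and non-cocommutative.
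\end{theorem}

\begin{proof}
Let $p$ be an odd prime and $L={\rm SL}_3(\F_p)$, and write $a\mapsto\bar a$ for reduction modulo $p$. In $H={\rm SL}_3(\Z)\times L\times L$, consider the subgroups
$$\Gamma=\{(a,\bar a,k):a\in{\rm SL}_3(\Z),\ k\in L\}\simeq{\rm SL}_3(\Z)\times L,\qquad G=\{(e,g,g):g\in L\}\simeq L.$$
They intersect trivially and $[H:\Gamma]=\vert G\vert$, so they form a matched pair. Let $\Gq_p$ be its bicrossed product, which is infinite dimensional since $\Gamma$ is infinite. Multiplying in $H$ gives
$$\alpha_{(a,k)}(g)=\bar ag\bar a^{-1}\quad\text{and}\quad(e,k)\cdot g=(e,g^{-1}kg).$$
Both actions are non-trivial. In particular $\Gq_p$ is not commutative, and it is not cocommutative because $G$ is not abelian. The group ${\rm SL}_3(\Z)$ has property $(T)$ \cite{BHV08}, hence so does $\Gamma$, and hence so does $\widehat{\Gq}_p$ by Corollary \ref{CorT}.

Let $d_p$ be the supremum of the dimensions of the irreducible representations of $\Gq_p$. The $p-1$ matrices $1+te_{12}$, $t\neq0$, are conjugate in $L$ by diagonal matrices, so some $\beta$-orbit has at least $p-1$ points. Theorem \ref{ThmBicrossed}(2) gives $p-1\leq d_p\leq\vert L\vert^2<\infty$. The isomorphism invariant $d_p$ therefore takes infinitely many values.
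\end{proof}

\end{document}
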